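\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=24mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\D{\mathcal D}
\def\dv{\operatorname{div}}

\begin{document}

\title{A short proof of the semigroup convergence for a diffusion\\ in a high-contrast random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short self-contained proof of the theorem of Amaziane, Piatnitski and Zhizhina on the almost sure convergence of the Markov semigroups of a high-contrast random medium. It rests on one duality lemma and the energy estimate.
\end{abstract}

\section{Introduction}

This paper concerns a symmetric diffusion in $\R^d$ whose diffusivity equals $\eps^2$ in random inclusions of size $\eps$ and equals one elsewhere. As $\eps\to0$, the particle acquires a memory of the time spent in the inclusions. Amaziane, Piatnitski and Zhizhina \cite{APZ} showed that the dynamics stays Markovian if the position inside the inclusion is kept as an extra variable. Their main theorem states that the semigroups converge almost surely to a semigroup on this larger state space.

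For periodic media the effective model goes back to \cite{ADH,Al,Zh}, and its Markov description is given in \cite{PPZ}. Random media were first treated in \cite{BMP}, by two-scale convergence in the mean. Three approaches to almost sure convergence are known to us. The proof in \cite{APZ} builds approximations inside the domain of the generator. It uses three correctors outside the inclusions and a boundary corrector inside, and controls them by extension operators, compensated compactness and elliptic estimates. In \cite{CCV1,CCV2} the resolvent convergence is obtained from the stochastic two-scale compactness of \cite{ZP} and an extension theorem. The work \cite{BDG} covers much more general geometries by means of extension operators, compactness and oscillating test functions. Under moment bounds on the correctors it also gives error estimates.

Our aim is to prove the theorem of \cite{APZ} without these tools. We insert two explicit trial functions into the weak form of the resolvent equation. In both cases the error is a functional of the same form, and Lemma~\ref{l_key} shows that every such functional is small. The lemma is proved by computing one orthogonal complement. It handles at once the oscillations outside the inclusions and the flux through their boundaries.

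We extract no convergent subsequence and use no extension operator. All correctors are bounded and stationary, so their growth need not be studied. Besides textbook facts on Hilbert and Sobolev spaces, the only input is the ergodic theorem; no homogenization result is assumed. As a by-product, Lipschitz inclusions are allowed in place of $C^2$ ones.

Several ideas are borrowed. The duality step adapts Zhikov's observation that on a connected structure divergences are dense among functions of mean zero; in \cite{Zh,ZP} it serves to identify two-scale limits. A related decomposition for periodic high-contrast systems appears in \cite{KS}. Solving corrector equations only approximately is an old device in limit theorems for semigroups, see \cite{Ku,EK}. An error identity with an approximate antiderivative of the residual is used in \cite{DGJ} for media of bounded contrast. The definition of the effective matrix by projection is classical \cite{JKO}. Our contribution is the form of Lemma~\ref{l_key} and the direct proof that it yields.

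\section{Problem setup}

Let $(\Omega,\mathcal F,\mathbf P)$ be a standard probability space with a jointly measurable, measure preserving and ergodic action $(\tau_y)_{y\in\R^d}$, $d\ge2$. Let $G=G^\omega\subset\R^d$ be a random open set with $G^{\tau_y\omega}=G^\omega-y$. Its components are called inclusions. We assume that almost surely (a.s.)
\begin{itemize}
\item $\R^d\setminus G$ is connected;
\item any two inclusions are at distance at least $\kappa$, where $\kappa>0$ is deterministic;
\item each inclusion has the form $K=y_K+O_K\D_j$, where $O_K$ is a rotation and $\D_j$ is one of finitely many bounded Lipschitz domains $\D_1,\dots,\D_N$. We call $j$ the type of $K$.
\end{itemize}
The pair $(y_K,O_K)$ is chosen measurably and so that a shift of $K$ does not change $O_K$; for instance, take the lexicographically first admissible rotation. Let $L$ be the largest diameter of the $\D_j$. Near each point of $\partial G$ the open set $\R^d\setminus\overline G$ is the region above a Lipschitz graph. Hence $|\partial G|=0$, and $\R^d\setminus\overline G$ inherits connectedness from its closure $\R^d\setminus G$.

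Let $\chi$ be the indicator of the event $0\notin G$, and put
\[
\alpha_0=\E\chi,\qquad \alpha_j=|\D_j|^{-1}\,\mathbf P\{0\text{ lies in an inclusion of type }j\}.
\]
Then $\alpha_0>0$, and we discard the types with $\alpha_j=0$.

We identify a random variable $g$ with its realization $y\mapsto g(\tau_y\omega)$. Derivatives of $g$ and its integrals over subsets of $\R^d$ refer to this realization. We write $g^\eps(x)=g(\tau_{x/\eps}\omega)$ and $\|g\|_\Omega=(\E|g|^2)^{1/2}$, while $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\R^d)$. The ergodic theorem \cite[Ch.~7]{JKO} states that $\int_Bg^\eps\,dx\to|B|\,\E g$ a.s.\ as $\eps\to0$, for $g\in L^1(\Omega)$ and any ball $B$ centred at the origin. Therefore, if $f$ is bounded with compact support and $g\in L^2(\Omega)$, then
\begin{equation}\label{erg}
\limsup_{\eps\to0}\|fg^\eps\|\le C_f\|g\|_\Omega\quad\text{a.s.},
\end{equation}
where $C_f$ depends only on $f$.

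Let $\mathcal S$ be the linear span of the random variables
\[
\eta_\rho(\omega)=\int_{\R^d}\rho(y)\,\eta(\tau_{-y}\omega)\,dy,\qquad \eta\text{ bounded and measurable},\quad\rho\in C_0^\infty(\R^d).
\]
They are bounded and smooth, with $\partial_k\eta_\rho=\eta_{\partial_k\rho}$. Note that $1\in\mathcal S$.

\begin{lemma}\label{l_basic}
{\rm (a)} Let $g\in L^2(\Omega)$ and $b\in L^2(\Omega)^d$. Then $\dv b=g$ a.s.\ in the sense of distributions on $\R^d$ if and only if $\E[b\cdot\nabla\phi+g\phi]=0$ for all $\phi\in\mathcal S$.

{\rm (b)} If $g\in L^1(\Omega)$ a.s.\ vanishes outside $G$ and has zero integral over each inclusion, then $\E g=0$.
\end{lemma}

\begin{proof}
(a) By the invariance of $\mathbf P$,
$\E[b\cdot\nabla\eta_\rho+g\eta_\rho]=\E\big[\eta\int(b\cdot\nabla\rho+g\rho)\,dy\big]$.
Here $\eta$ is arbitrary, and countably many $\rho$ suffice to test the equation $\dv b=g$.

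(b) Only the inclusions that meet the boundary of the ball $B_R$ contribute to $\int_{B_R}g\,dy$. Taking expectations gives $|B_R|\,|\E g|\le|B_R\setminus B_{R-L}|\,\E|g|$. Let $R\to\infty$.
\end{proof}

For $0<\eps<1$ put $a_\eps=\chi^\eps+\eps^2(1-\chi^\eps)$. Let $A_\eps=\dv(a_\eps\nabla\,\cdot\,)$ be the non-positive self-adjoint operator in $L^2(\R^d)$ associated with the form
\[
\mathcal E_\eps(v,w)=\int_{\R^d}a_\eps\nabla v\cdot\nabla w\,dx,\qquad v,w\in H^1(\R^d).
\]
This is the operator described in \cite{APZ} by transmission conditions. We set $T_\eps(t)=e^{tA_\eps}$, $R_\eps=(1-A_\eps)^{-1}$ and $\|w\|_\eps^2=\|w\|^2+\mathcal E_\eps(w,w)$. We shall repeatedly use that
\begin{equation}\label{three}
\|w\|\le\|w\|_\eps,\qquad\|\chi^\eps\nabla w\|\le\|w\|_\eps,\qquad\eps\|\nabla w\|\le\|w\|_\eps .
\end{equation}

\section{The limit operator}

Let $q_i$ be the projection of $\chi e_i$ onto the orthogonal complement of $\chi\nabla\mathcal S$ in $L^2(\Omega)^d$, and let $q_{ik}=q_i\cdot e_k$. By this definition and Lemma~\ref{l_basic}(a),
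\begin{equation}\label{q}
q_i\in\overline{\{\chi(e_i+\nabla\phi):\ \phi\in\mathcal S\}},\qquad q_i=\chi q_i,\qquad\dv q_i=0\ \text{ in }\R^d.
\end{equation}
The effective matrix is
\begin{equation}\label{theta}
\Theta_{ik}=\alpha_0^{-1}\,\E q_{ik}=\alpha_0^{-1}\,\E[q_i\cdot q_k].
\end{equation}
It is positive definite. This is well known, and Appendix~2 contains a short proof.

\begin{remark}\rm
In terms of the usual corrector $h$ of the perforated medium, $q_i=\chi(e_i+\nabla h^i)$. The formula for $\Theta$ printed in \cite{APZ} omits the factor $\alpha_0^{-1}$. This factor is required by the weight $\alpha_0$ in the norm below: it is what gives $\Theta_{ik}\chi-q_{ik}$ mean zero.
\end{remark}

Let $\D^\star$ be the disjoint union of a point $\star$ and the domains $\D_1,\dots,\D_N$, and let $E=\R^d\times\D^\star$. We write a function on $E$ as $F=(f_0,f_1,\dots,f_N)$, where $f_0=F(\cdot,\star)$ and $f_j$ is the restriction of $F$ to $\R^d\times\D_j$. We also put $r_j=f_j-f_0$. The Hilbert space $L^2(E,\alpha)$ has the norm
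\[
\|F\|_\alpha^2=\alpha_0\int_{\R^d}f_0^2\,dx+\sum_{j=1}^N\alpha_j\int_{\R^d}\int_{\D_j}f_j^2\,d\xi\,dx .
\]
Let $\mathbb D_j=\{r\in H^1_0(\D_j):\Delta r\in L^2(\D_j)\}$, with the norm $\|\Delta r\|_{L^2(\D_j)}$. The limit operator of \cite{APZ} is
\begin{equation}\label{A}
AF=\Big(\Theta\cdot\nabla\nabla f_0-\frac1{\alpha_0}\sum_{j=1}^N\alpha_j\int_{\D_j}\Delta_\xi r_j\,d\xi,\ \ \Delta_\xi r_1,\ \dots,\ \Delta_\xi r_N\Big),
\end{equation}
with the domain $D(A)=\{F:\ f_0\in H^2(\R^d),\ r_j\in L^2(\R^d;\mathbb D_j)\text{ for all }j\}$.

We call $F$ \emph{elementary} if, for some $f\in C_0^\infty(\R^d)$, it has one of the two forms
\[
\text{(I)}\quad F(x,\xi)=f(x),\qquad\qquad\text{(II)}\quad F(x,\xi)=f(x)\,r(\xi),\quad r\in\mathbb D_j,
\]
where $r$ is extended by zero to $\D^\star$.

\begin{lemma}\label{l_A}
The operator $A$ is self-adjoint and non-positive. There is a countable family of elementary functions $F$ such that the functions $(1-A)F$ span a dense subspace of $L^2(E,\alpha)$.
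\end{lemma}

\begin{proof}
Consider the form
\[
\Gamma(F,F')=\alpha_0\int_{\R^d}\Theta\nabla f_0\cdot\nabla f_0'\,dx+\sum_j\alpha_j\int_{\R^d}\int_{\D_j}\nabla_\xi r_j\cdot\nabla_\xi r_j'\,d\xi\,dx
\]
on the functions with $f_0\in H^1(\R^d)$ and $r_j\in L^2(\R^d;H^1_0(\D_j))$. It is densely defined, non-negative and closed. Its self-adjoint generator maps $F$ to $W=(w_0,\dots,w_N)$ exactly when $\Gamma(F,F')=-(W,F')_\alpha$ for all $F'$. Taking first $f_0'=0$ and then all $r'_j=0$, we see that this condition is equivalent to
\[
\Delta_\xi r_j=w_j,\qquad\alpha_0\,\Theta\cdot\nabla\nabla f_0=\alpha_0w_0+\sum_j\alpha_j\int_{\D_j}w_j\,d\xi .
\]
As $\Theta$ is positive definite, these equations say that $F\in D(A)$ and $AF=W$. This proves the first claim.

In the coordinates $(f_0,r_1,\dots,r_N)$, the operator $1-A$ is a bounded map of the separable space $H^2(\R^d)\times\prod_jL^2(\R^d;\mathbb D_j)$ onto $L^2(E,\alpha)$. The elementary functions span a dense subspace of the former space, which gives the second claim.
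\end{proof}

We set $T(t)=e^{tA}$ and $R=(1-A)^{-1}$.

\section{The semigroup convergence}

Define $\Xi:\Omega\to\D^\star$ by $\Xi=\star$ if $0\notin G$, and by $\Xi=O_K^{-1}(-y_K)\in\D_j$ if the origin lies in an inclusion $K$ of type $j$. On $K$ the realization of $\Xi$ is the local coordinate $O_K^{-1}(y-y_K)$. For a function $\varphi$ on $\D^\star$ put $\hat\varphi=\varphi(\Xi)$. Then
\begin{equation}\label{law}
\E\hat\varphi=\alpha_0\,\varphi(\star)+\sum_j\alpha_j\int_{\D_j}\varphi\,d\xi .
\end{equation}
Indeed, by Lemma~\ref{l_basic}(b), replacing a bounded $\varphi$ by its mean value on each $\D_j$ does not change $\E\hat\varphi$, and then \eqref{law} is the definition of the $\alpha_j$. Monotone convergence extends \eqref{law} to integrable $\varphi$.

Following \cite{APZ}, we define $\pi_\eps:L^2(E,\alpha)\to L^2(\R^d)$ by
\[
(\pi_\eps F)(x)=
\begin{cases}
f_0(x), & x\notin\eps G,\\[1mm]
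\displaystyle\frac1{|\eps K|}\int_{\eps K}f_j\big(z,\Xi^\eps(x)\big)\,dz, & x\in\eps K,\ \ K\text{ of type }j.
\end{cases}
\]
The formula in \cite{APZ} is written out for $O_K=I$, where it coincides with this one.

\begin{lemma}\label{l_pi}
The norms of the operators $\pi_\eps$ are bounded by a deterministic constant. If $F(x,\xi)=f(x)\varphi(\xi)$ with $f\in C_0^\infty(\R^d)$ and $\varphi$ square integrable on each $\D_j$, then $\|\pi_\eps F-f\hat\varphi^\eps\|\to0$ a.s.
\end{lemma}

\begin{proof}
Jensen's inequality gives $\int_{\eps K}|\pi_\eps F|^2dx\le|\D_j|^{-1}\int_{\eps K}\int_{\D_j}f_j^2\,d\xi\,dx$. Summing over $K$ proves the first claim. For a product we have $|\pi_\eps F-f\hat\varphi^\eps|\le\eps L\sup|\nabla f|\,|\hat\varphi^\eps|$, and the left-hand side vanishes outside a fixed ball. Since $\hat\varphi\in L^2(\Omega)$ by \eqref{law}, the second claim follows from \eqref{erg}.
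\end{proof}

We can now state the main theorem of \cite{APZ}, with one null set for all $F$ and $t$.

\begin{theorem}[Main theorem]\label{t_main}
Almost surely, for every $F\in L^2(E,\alpha)$ and every $t_0>0$,
\[
\sup_{0\le t\le t_0}\big\|T_\eps(t)\pi_\eps F-\pi_\eps T(t)F\big\|\to0\qquad\text{as }\eps\to0 .
\]
\end{theorem}

By a standard argument, recalled below, it is a consequence of the next statement.

\begin{theorem}\label{t_res}
Almost surely, $\|R_\eps\pi_\eps U-\pi_\eps RU\|\to0$ for every $U\in L^2(E,\alpha)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t_main}]
Since $\|R_\eps\|\le1$, Theorem~\ref{t_res} and induction give $R_\eps^n\pi_\eps U-\pi_\eps R^nU\to0$ for all $n\ge0$. The function $k(t,s)=s\,e^{t(1-1/s)}$, with $k(t,0)=0$, is continuous on $[0,t_0]\times[0,1]$, so it is a uniform limit of polynomials. By the spectral theorem and the bound on $\pi_\eps$,
\[
T_\eps(t)R_\eps\pi_\eps U-\pi_\eps T(t)RU=k(t,R_\eps)\pi_\eps U-\pi_\eps k(t,R)U\to0
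\]
uniformly in $t\le t_0$. Theorem~\ref{t_res} allows us to replace $R_\eps\pi_\eps U$ by $\pi_\eps RU$ on the left. This proves the claim for $F=RU$. Such $F$ are dense, and all the operators involved are uniformly bounded.
\end{proof}

The proof of Theorem~\ref{t_res} uses the following lemma, which is proved in Appendix~1.

\begin{lemma}\label{l_key}
Let $g\in L^2(\Omega)$ and $p\in L^2(\Omega)^d$ satisfy
\begin{equation}\label{bal}
\E g=0,\qquad\chi p=0,\qquad\dv p=g\ \text{ inside every inclusion, a.s.}
\end{equation}
Then for each $f\in C_0^\infty(\R^d)$, almost surely,
\[
\sup_{\|w\|_\eps\le1}\Big|\int_{\R^d}f\,\big(g^\eps w+\eps\,p^\eps\cdot\nabla w\big)\,dx\Big|\to0\qquad\text{as }\eps\to0 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t_res}]
By Lemmas~\ref{l_A} and~\ref{l_pi} it suffices to prove the a.s.\ convergence for $U=(1-A)F$ with a fixed elementary $F$. Put $u_\eps=R_\eps\pi_\eps U$. We have to show that $\|u_\eps-\pi_\eps F\|\to0$ a.s.

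For a trial function $v_\eps\in H^1(\R^d)$ define the residual
\[
\mathcal R_\eps(w)=\mathcal E_\eps(v_\eps,w)+(\pi_\eps AF,w),\qquad\varrho_\eps=\sup_{\|w\|_\eps\le1}|\mathcal R_\eps(w)| .
\]
The equation for $u_\eps$ gives, for all $w\in H^1(\R^d)$,
\[
(u_\eps-v_\eps,w)+\mathcal E_\eps(u_\eps-v_\eps,w)=(\pi_\eps F-v_\eps,w)-\mathcal R_\eps(w).
\]
With $w=u_\eps-v_\eps$ we get $\|u_\eps-v_\eps\|_\eps\le\|v_\eps-\pi_\eps F\|+\varrho_\eps$, and hence
\begin{equation}\label{energy}
\|u_\eps-\pi_\eps F\|\le2\|v_\eps-\pi_\eps F\|+\varrho_\eps .
\end{equation}
It remains to choose $v_\eps$. Below $\|w\|_\eps\le1$, all error terms are uniform in $w$, and we sum over repeated indices $i,k$.

\medskip\noindent
\emph{Form} (I). Here $F=f(x)$ and $\pi_\eps AF=\chi^\eps\Theta_{ik}\partial_i\partial_kf$. Fix $\delta>0$. By \eqref{q} there are $\phi_i\in\mathcal S$ such that $s_i=\chi(e_i+\nabla\phi_i)-q_i$ satisfies $\|s_i\|_\Omega\le\delta$. Put
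\[
v_\eps=f+\eps\,\phi_i^\eps\,\partial_if,\qquad\text{so that}\qquad
\nabla v_\eps=(e_i+\nabla\phi_i)^\eps\,\partial_if+\eps\,\phi_i^\eps\,\nabla\partial_if .
\]
Since $\phi_i$ is bounded, $\|v_\eps-\pi_\eps F\|\to0$ by Lemma~\ref{l_pi}. Since $\|\nabla v_\eps\|$ is bounded, \eqref{three} shows that the inclusions contribute $O(\eps)$ to $\mathcal E_\eps(v_\eps,w)$. Thus
\[
\mathcal E_\eps(v_\eps,w)=\int\partial_if\,(q_i+s_i)^\eps\cdot\nabla w\,dx+O(\eps).
\]
We integrate by parts in the term with $q_i$, using $\dv q_i=0$, and note that $s_i=\chi s_i$. This yields
\[
\mathcal R_\eps(w)=\int\partial_i\partial_kf\;(\Theta_{ik}\chi-q_{ik})^\eps\,w\,dx+\int\partial_if\;s_i^\eps\cdot\chi^\eps\nabla w\,dx+O(\eps).
\]
The function $g=\Theta_{ik}\chi-q_{ik}$ vanishes in $G$ and has mean zero by \eqref{theta}. So the first integral tends to zero by Lemma~\ref{l_key} with $p=0$. By \eqref{erg} and \eqref{three}, the second is at most $C\delta+o(1)$ in absolute value, where $C$ depends only on $f$. Now \eqref{energy} gives $\limsup\|u_\eps-\pi_\eps F\|\le C\delta$ a.s., and we let $\delta\to0$ along a sequence.

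\medskip\noindent
\emph{Form} (II). Here $F=f(x)r(\xi)$ and $AF=f(x)\varphi(\xi)$, where
\[
\varphi=\Delta r\ \text{ on }\D_j,\qquad\varphi(\star)=-\frac{\alpha_j}{\alpha_0}\int_{\D_j}\Delta r\,d\xi,\qquad\varphi=0\ \text{ elsewhere}.
\]
Since $r\in H_0^1(\D_j)$, the realizations of $\hat r$ belong to $H^1_{\rm loc}(\R^d)$. Put $g=\hat\varphi$ and $p=\nabla\hat r$. By \eqref{law}, both are square integrable and $\E g=0$. Also $\chi p=0$, and $\dv p=g$ inside every inclusion because the Laplacian commutes with rigid motions. So \eqref{bal} holds.

Take $v_\eps=f\hat r^\eps$. By Lemma~\ref{l_pi}, $\|v_\eps-\pi_\eps F\|\to0$ and $\|\pi_\eps AF-fg^\eps\|\to0$. The gradient $\nabla v_\eps=\eps^{-1}fp^\eps+\hat r^\eps\nabla f$ vanishes outside $\eps G$, and therefore
\[
\mathcal R_\eps(w)=\int f\,\big(g^\eps w+\eps\,p^\eps\cdot\nabla w\big)\,dx+\eps^2\int\hat r^\eps\,\nabla f\cdot\nabla w\,dx+o(1).
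\]
The first term tends to zero by Lemma~\ref{l_key}. The second is $O(\eps)$ by \eqref{erg} and \eqref{three}. Thus $\varrho_\eps\to0$ a.s., and \eqref{energy} completes the proof.
\end{proof}

\begin{remark}\rm
The approximation statement \cite[Theorem 4.2]{APZ} also follows, for all $F\in D(A)$. Indeed, $F_\eps=R_\eps\pi_\eps(1-A)F$ lies in $D(A_\eps)$, and $A_\eps F_\eps-\pi_\eps AF=F_\eps-\pi_\eps F\to0$.
\end{remark}

\section{Appendix 1. Proof of Lemma~\ref{l_key}}

Consider the Hilbert space $\mathcal X=\{(\psi,s)\in L^2(\Omega)\times L^2(\Omega)^d:\ \chi s=0\}$ and its subspace
\[
\mathcal Y=\big\{\big(\dv b,\,(1-\chi)b\big):\ b\in\mathcal S^d\big\}.
\]
We first show that $(g,p)$ belongs to the closure of $\mathcal Y$.

Let $(\psi,s)\in\mathcal X$ be orthogonal to $\mathcal Y$. Taking $b=\phi e_k$ gives $\E[\psi\,\partial_k\phi+s_k\phi]=0$ for all $\phi\in\mathcal S$. By Lemma~\ref{l_basic}(a), a.s.\ $\psi\in H^1_{\rm loc}(\R^d)$ and $\nabla\psi=s$. This gradient vanishes on the connected open set $\R^d\setminus\overline G$, so $\psi$ equals a constant $c(\omega)$ there. The ergodic theorem, applied to $\chi\psi$ and $\chi$, shows that $c=\E[\chi\psi]/\alpha_0$ is deterministic.

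The function $\psi-c$ has zero trace on the boundary of each inclusion $K$, so it belongs to $H^1_0(K)$. As $\dv p=g$ in $K$, we obtain
\[
\int_K\big(g\,(\psi-c)+p\cdot s\big)\,dy=0 .
\]
The integrand belongs to $L^1(\Omega)$ and vanishes outside $G$, so its expectation is zero by Lemma~\ref{l_basic}(b). Since $\E g=0$, this reads $\E[g\psi+p\cdot s]=0$. Hence $(g,p)\in\mathcal Y^{\perp\perp}=\overline{\mathcal Y}$.

Given $\delta>0$, we can therefore choose $b\in\mathcal S^d$ such that
\[
g=\dv b+g',\qquad p=(1-\chi)b+p',\qquad\|g'\|_\Omega+\|p'\|_\Omega\le\delta .
\]
We have $(\dv b)^\eps=\eps\dv(b^\eps)$, and an integration by parts gives
\[
\int f\,\big(g^\eps w+\eps\,p^\eps\cdot\nabla w\big)\,dx
=-\eps\int b^\eps\cdot\big(w\nabla f+f\chi^\eps\nabla w\big)\,dx
+\int f\,\big((g')^\eps w+(p')^\eps\cdot\eps\nabla w\big)\,dx .
\]
Let $\|w\|_\eps\le1$. By \eqref{three}, the first term on the right is $O(\eps)$ because $b$ is bounded, and the second is at most $\|f(g')^\eps\|+\|f(p')^\eps\|$ in absolute value. By \eqref{erg}, the upper limit of the supremum in the lemma is a.s.\ at most $C_f\delta$. It remains to let $\delta\to0$ along a sequence.\qed

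\section{Appendix 2. Positivity of $\Theta$}

Fix $\ell\in\R^d\setminus\{0\}$ and put $q_\ell=\ell_iq_i$. By \eqref{theta}, $\alpha_0\,\Theta\ell\cdot\ell=\E|q_\ell|^2$, so we must show that $q_\ell\ne0$. We use the familiar device of cutting off a vector potential to make the constant flow $\ell$ avoid the inclusions.

Choose $\zeta_j\in C_0^\infty(\R^d)$ equal to one on $\D_j$ and supported within distance $\kappa/3$ of $\D_j$. The functions $\zeta_K(y)=\zeta_j(O_K^{-1}(y-y_K))$, where $j$ is the type of $K$, have disjoint supports. The matrix field
\[
M_{ik}(y)=\frac1{d-1}\sum_K\zeta_K(y)\,\big(\ell_i\,(y-y_K)_k-\ell_k\,(y-y_K)_i\big)
\]
is stationary, skew-symmetric and bounded together with its derivatives. In $G$ it satisfies $\partial_kM_{ik}=\ell_i$. Hence the field $\sigma$ with components $\sigma_i=\ell_i-\partial_kM_{ik}$ is bounded and divergence free, and $\sigma=\chi\sigma$.

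Lemma~\ref{l_basic}(a), applied to the rows of $M$ with $\phi=1$, gives $\E\sigma=\ell$. Applied to $\sigma$, it gives $\E[\sigma\cdot\nabla\phi]=0$ for all $\phi\in\mathcal S$. Thus $\E[\sigma\cdot\chi(\ell+\nabla\phi)]=|\ell|^2$ for all such $\phi$. By \eqref{q} it follows that $\E[\sigma\cdot q_\ell]=|\ell|^2$, and so $q_\ell\neq0$.\qed

\end{document}
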